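\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hLam}{\widehat{\Lambda}}
\newcommand{\tth}{\widetilde{\theta}}
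\allowdisplaybreaks

\title{\textbf{Timing the Leverage Effect: Optimal Inference on the Lag between Returns and Volatility under Dependent Microstructure Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-frequency estimators of the leverage effect presuppose that returns and volatility move at the same instant. We show that a single price path on a fixed interval reveals whether they do, and which moves first. With $n$ observations, a delay of either sign between the price and its latent volatility can be estimated at the rate $n^{-1}$, and at the rate $n^{-1/2}$ under dependent, non-Gaussian microstructure noise. Both rates are minimax. They are the squares of the window lengths needed to measure spot volatility. The results follow from one error bound for the whole response function of volatility to return shocks, valid at every lag and scale and without assuming that volatility is adapted or a semimartingale. We also determine the minimax rate for the mean lag of a gradual response, estimate the size of the effect at the optimal rate when its timing is unknown, and construct a feasible confidence interval for the delay whose length has the optimal order.
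\end{abstract}

\section{Introduction}

Falling equity prices go together with rising volatility. Two explanations of this leverage effect have competed for decades. In the first, the price falls and volatility rises as a consequence \citep{black,christie}. In the second, known as volatility feedback, news of higher volatility depresses the price \citep{ch92,bw00}. The explanations run in opposite directions, and much empirical work has tried to separate them by asking which variable moves first \citep{bmp01,blt06,dgt12,ba26}. Timing also matters for the specification of discrete-time models \citep{yu05} and for the term structure of the implied volatility skew \citep{alv07,bg12}.

The high-frequency theory of the leverage effect is concerned with lag zero. Its target is the quadratic covariation $\langle X,\sigma^2\rangle$ of the log-price and the spot variance \citep{afl13,wm14,aflwy17,kx17}. With $n$ observations this can be estimated at the rate $n^{-1/4}$, and at the rate $n^{-1/8}$ under independent microstructure noise. \citet{xcw25} treat dependent, non-Gaussian noise by shifted windows and averaging across scales. More recently, \citet{ccwx26} extend the lag-zero theory to rough volatility, and \citet{liu26} finds its minimax rates under jumps. Lead-lag times have been studied for two \emph{observed} prices \citep{hry13,koike16}. Volatility, however, is latent, and measuring it takes a window of length $n^{-1/2}$, or $n^{-1/4}$ under noise. One might expect that events within such a window cannot be put in order. To our knowledge, no infill theory for the lag between a price and its own volatility is available.

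In this paper we develop that theory and find that the expectation is wrong. We work with the \emph{leverage response function} $\Lambda(u)$, the effect of a return shock on the spot variance $u$ time units later. In a diffusion model, $\Lambda$ has a single jump, located at zero and of size $\langle X,\sigma^2\rangle$. A delay moves the jump, and a gradual response spreads it out. Let $\varsigma$ be the noise level and let
\[
h\asymp n^{-1}+\varsigma n^{-1/2}.
\]
Theorem~\ref{thm:response} shows that the cross-correlogram of pre-averaged returns and their squares behaves like a regression sample from $\Lambda$ with design spacing $h$. A feature of width $b$ is measured with error $\sqrt b+\sqrt{h/b}$, wherever it lies. Timing the leverage effect thus becomes a change-point problem in the lag variable, although neither the price nor the volatility jumps.

Our main result is the solution of this problem. If the response is spread over lags in an interval of length $\tau$, the minimax rate for its mean lag is
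\[
h+\sqrt{h\tau}+\tau^{3/2}
\]
(Theorems~\ref{thm:rates} and~\ref{thm:lower}). For a pure delay the rate is $h$, so without noise the delay is known up to a bounded number of sampling intervals. Theorem~\ref{thm:clt} gives a stable central limit theorem and a feasible confidence interval with length of order $h$. Table~\ref{tab:rates} compares the relevant scales. Any delay large enough to bias the usual lag-zero estimator can be detected and corrected.

\begin{table}[ht]
\centering
\caption{Orders of magnitude for a pure delay.}\label{tab:rates}
\begin{tabular}{lccc}
\toprule
& General & No noise & Fixed noise level\\
\midrule
Window for spot volatility & $h^{1/2}$ & $n^{-1/2}$ & $n^{-1/4}$\\
Delay that biases the lag-zero estimator & $h^{3/4}$ & $n^{-3/4}$ & $n^{-3/8}$\\
Minimax error for the delay & $h$ & $n^{-1}$ & $n^{-1/2}$\\
Minimax error for the size, delay unknown & $h^{1/4}$ & $n^{-1/4}$ & $n^{-1/8}$\\
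\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. The correlogram is the empirical tool of \citet{bmp01} and \citet{blt06}, and pre-averaging is due to \citet{jlmpv09}. Following \citet{xcw25}, we keep each return apart from the squared returns that multiply it. Locating a jump by differences of one-sided smoothers is classical \citep{muller92,loader96}. The link between delays in Brownian signals and change-point rates appears in \citet{kk00}, for a directly observed diffusion over a long span. Our lower bounds use Malliavin integration by parts in the manner of \citet{gobet01}, along directions chosen to leave the latent volatility path unchanged.

Section~\ref{sec:method} presents the model and the estimators, Section~\ref{sec:results} the main results, and Section~\ref{sec:practical} their practical consequences. All proofs are in the Appendix. The paper is theoretical and contains no simulations or data analysis.

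\section{Methodology}\label{sec:method}

\subsection{Model Settings}

We normalize the horizon to $[0,1]$ and observe
\[
Y_i=X_{i/n}+\varepsilon_i,\qquad i=0,\dots,n.
\]
The $\sigma$-field $\calF$ is generated by a Brownian motion $W$ on $[0,1]$ and an arbitrary random element independent of $W$. Let $D$ be the Malliavin derivative with respect to $W$ alone, with $D_s=0$ for $s\notin[0,1]$, and let $\delta$ be its adjoint, the Skorohod integral. The log-price is
\begin{equation}\label{eq:X}
X_t=X_0+\int_0^t\mu_s\ud s+\delta(\sigma1_{[0,t]}),
\end{equation}
and $c_t=\sigma_t^2$ is the spot variance. If $\sigma$ is adapted, the last term is the It\^o integral $\int_0^t\sigma_s\ud W_s$. We do not impose adaptedness, because it would exclude by assumption that volatility moves before the associated return. Write $\|\cdot\|_p$ for the norm of $L^p(\pr)$ and
\[
\|G\|_{1,p}=\|G\|_p+\Bigl(\int_0^1\|D_sG\|_p^2\ud s\Bigr)^{1/2}.
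\]

\begin{assumption}[Underlying processes]\label{ass:process}
The processes $\sigma$ and $\mu$ are measurable and respectively twice and once Malliavin differentiable. For each $p\ge2$ there is a constant $A_p$ such that, for all $t,t'\in[0,1]$, all $x\in\R$ and almost all $r,s$,
\begin{enumerate}[label=(\alph*)]
\item $\|\sigma_t\|_p+\|D_s\sigma_t\|_p+\|D_rD_s\sigma_t\|_p+\|\mu_t\|_p+\|D_s\mu_t\|_p\le A_p$;
\item $\|\sigma_t-\sigma_{t'}\|_{1,p}^2\le A_p|t-t'|$ and $\int\|D_{s+x}\sigma_t-D_s\sigma_t\|_p^2\ud s\le A_p|x|$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Noise]\label{ass:noise}
We have $\varepsilon_i=\varsigma\chi_i$, where $\varsigma=\varsigma_n\in[0,1]$. The sequence $(\chi_i)$ is centered, strictly stationary, $q$-dependent and independent of $\calF$, and has moments of all orders.
\end{assumption}

\begin{definition}[Leverage response]
Let $\kappa(s,t)=\sigma_sD_sc_t$ on $[0,1]^2$, and $\kappa=0$ elsewhere. The leverage response function and the leverage weighted by a test function $\varphi$ are
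\[
\Lambda(u)=\int\kappa(s,s+u)\ud s,\qquad L(\varphi)=-\int\varphi'(u)\Lambda(u)\ud u .
\]
Test functions are compactly supported and absolutely continuous, with $\varphi'\in L^2(\R)$.
\end{definition}

Thus $L(\varphi)=\int\varphi\ud\Lambda$ in the sense of distributions, and $\mathrm d\Lambda(u)$ is the part of the leverage effect that occurs at lag $u$. At positive lags the return comes first, and at negative lags volatility does. The next assumption is needed only to summarize $\Lambda$ by a lag and a size.

\begin{assumption}[Lag structure]\label{ass:lag}
There is a deterministic distribution function $F$, supported in a closed subinterval of $[-\frac12,\frac12]$ of length at most $\tau\ge0$, such that
\[
\kappa(s,t)=F(t-s)\kappa_1(s,t)+\kappa_0(s,t)\quad\text{almost everywhere}.
\]
The random fields $\kappa_0,\kappa_1$ vanish outside $[0,1]^2$. On that square, for a constant $A$, they satisfy $\|\kappa_i(s,t)\|_4\le A$ and $\|\kappa_i(s,t)-\kappa_i(s',t')\|_4\le A(|s-s'|+|t-t'|)^{1/2}$.
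\end{assumption}

The \emph{mean lag} and the \emph{size} of the leverage effect are
\[
\theta=\int v\ud F(v),\qquad \ell=\int\kappa_1(s,s+\theta)\ud s .
\]
We call $\tau=0$ a \emph{pure delay}. In that case $\Lambda$ jumps by $\ell$ at $\theta$. For $\tau>0$ the decomposition need not be unique, and our upper bounds hold for every admissible choice.

\begin{remark}[Diffusions]
Let $\sigma_t=\Psi(V_t)$, where $V$ is a multivariate diffusion with a fixed initial value, driven by $W$ and other Brownian motions. Suppose that $\Psi$ and the coefficients are smooth with bounded derivatives. Then $D_sV_t=J_tJ_s^{-1}f(V_s)1_{\{s\le t\}}$, where $J$ is the first variation process and $f$ is the coefficient of $\mathrm dW$. The standard moment estimates for diffusions give Assumptions~\ref{ass:process} and~\ref{ass:lag}, with $\theta=\tau=0$ and $\ell=\langle X,\sigma^2\rangle_1$.
\end{remark}

\begin{remark}[Delayed responses]
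Let $B$ be a Brownian motion with a standard normal initial value, independent of $W$. For a kernel $K$ of bounded variation, set
\begin{equation}\label{eq:gauss}
X_0=0,\quad\mu=0,\quad\sigma_t=\Psi(V_t),\quad V_t=B_t+\int_0^1K(t-s)\ud W_s,\quad\Psi=2+\tanh .
\end{equation}
Then $\kappa(s,t)=2\sigma_s\sigma_t\Psi'(V_t)K(t-s)$, and Assumption~\ref{ass:process} holds. If $K=fF$ with a constant $f\in(0,2]$, Assumption~\ref{ass:lag} holds as well, and all constants are uniform in $f$ and $F$. For a pure delay, $V_t=B_t+fW_{t-\theta}$ when $t-\theta\in[0,1]$.
\end{remark}

\subsection{Estimators}

\subsubsection{Pre-Averaged Correlogram}

Choose an integer $m\asymp1+\varsigma\sqrt n$ and the block length $k=2m+q$. If $\varsigma=0$, one may instead take $m=k=1$. Put $h=k/n$ and $N=\lfloor1/h\rfloor$, so that $h\asymp n^{-1}+\varsigma n^{-1/2}$. Define
\[
R_j=\frac1m\sum_{i=0}^{m-1}(Y_{jk+m+i}-Y_{jk+i})\quad(0\le j<N),\qquad
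\omega_1=\frac mk,\qquad\omega_2=\frac{2m^2+1}{3mk}.
\]
Different blocks contain independent noise. Sums over blocks always run over the indices for which all factors are defined. The correlogram is
\[
\hLam_l=\frac1{h\omega_1\omega_2}\sum_iR_iR_{i+l}^2\quad(l\ne0),\qquad\hLam_0=\hLam_1 .
\]
We do not use $\sum_iR_i^3$, which is biased by skewed noise. With $l(v)$ the integer nearest to $v/h$, we estimate $L(\varphi)$ by
\[
\hL(\varphi)=-\int\varphi'(v)\hLam_{l(v)}\ud v .
\]
No moment of the noise has to be estimated.

\subsubsection{Estimators of the Lag and the Size}

Given a mesh $b$ and a window $w$, let $\calU=b(\Z+\frac12)\cap[-1,1]$ and $P_u(v)=(1-|v-u|/w)_+^2$. The statistic $\hL(P_u)$ compares the correlogram to the right of $u$ with the correlogram to its left. The \emph{locator} is
\[
\tth\in\operatorname*{arg\,max}_{u\in\calU}|\hL(P_u)| ,
\]
with ties broken by a fixed rule. Let $\Pi(x)=1\wedge(2-|x|)_+$, and put
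\[
\Pi_u(v)=\Pi\Bigl(\frac{v-u}w\Bigr),\qquad\psi_u(v)=(v-u)\,\Pi\Bigl(\frac{v-u}{3b}\Bigr).
\]
The estimators of the size and the mean lag are
\[
\widehat\ell=\hL(\Pi_{\tth}),\qquad\widehat\theta=\tth+\hL(\psi_{\tth})/\widehat\ell ,
\]
where a ratio with denominator zero is read as zero.

\section{Main Results}\label{sec:results}

Constants below depend only on the constants in the assumptions and in the choice of $m$, and on the moment order $p$. Except in Theorem~\ref{thm:clt}, the price model may therefore change with $n$.

\subsection{Error Bounds for the Response Function}

For a test function $\varphi$, write
\[
\nm\varphi=\bigl(\|\varphi\|_{L^1}\|\varphi'\|_{L^1}\bigr)^{1/2}+\sqrt h\,\|\varphi'\|_{L^2}.
\]

\begin{theorem}\label{thm:response}
Under Assumptions~\ref{ass:process} and~\ref{ass:noise}, for every $p\ge2$ and every test function $\varphi$,
\[
\|\hL(\varphi)-L(\varphi)\|_p\le C\nm\varphi .
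\]
\end{theorem}

If $\varphi$ has a fixed shape and width $b$, the bound is of order $\sqrt b+\sqrt{h/b}$. It is smallest at $b=\sqrt h$, where it equals the familiar rate $h^{1/4}$. It still tends to zero for all $h\ll b\ll1$, and this is what allows timing far inside a spot volatility window.

\begin{proposition}\label{prop:lag}
Under Assumptions~\ref{ass:process}--\ref{ass:lag}, for every test function $\varphi$,
\[
\Bigl\|\hL(\varphi)-\ell\int\varphi\ud F\Bigr\|_4\le C\bigl(\nm\varphi+\sqrt\tau\,\|\varphi\|_{L^\infty}\bigr).
\]
\end{proposition}

\subsection{Convergence Rates for the Lag and the Size}

Let $Q_F=[F^{-1}(1/4),F^{-1}(3/4)]$, where $F^{-1}(x)=\inf\{v:F(v)\ge x\}$. For a pure delay, $Q_F=\{\theta\}$. Set
\[
r_n=h+\sqrt{h\tau}+\tau^{3/2},\qquad s_n=h^{1/4}+\sqrt\tau .
\]

\begin{theorem}\label{thm:rates}
Suppose that Assumptions~\ref{ass:process}--\ref{ass:lag} hold.
\begin{enumerate}[label=(\arabic*)]
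\item Take $b=h$ and $w=\sqrt h$. If $h\le1/256$ and $\tau\le\sqrt h/16$, then for all $x\ge2$ and $\lambda>0$,
\[
\pr\bigl(\dist(\tth,Q_F)>xh,\ |\ell|\ge\lambda\bigr)\le C\lambda^{-4}\bigl(x^{-2}+\sqrt h\bigr).
\]
\item Let $\tau=\tau_n\to0$, and take $b=h\vee\tau$ and $w=\sqrt h\vee16b$. For every $\lambda>0$, on the event $\{|\ell|\ge\lambda\}$,
\[
\widehat\theta-\theta=O_p(r_n),\qquad\widehat\ell-\ell=O_p(s_n).
\]
\end{enumerate}
\end{theorem}

The estimator in part (1) uses no information about $F$. Part (2) uses only the bound $\tau$. Some restriction on $|\ell|$ is unavoidable, since the lag has no meaning when $\ell=0$.

\subsection{Central Limit Theorem and Confidence Interval}

Let $\widehat l=\lfloor\tth/h\rfloor$, replaced by $1$ if it equals $0$ or $-1$, and define
\[
\widehat\Sigma=\frac1{2(h\omega_1\omega_2)^2}\sum_jR_{j-\widehat l}^2\,(R_j^2-R_{j+1}^2)^2 .
\]

\begin{theorem}\label{thm:clt}
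Suppose that Assumptions~\ref{ass:process}--\ref{ass:lag} hold with $\tau=0$, that the price model does not depend on $n$, and that $c>0$ and $\ell\neq0$ almost surely. Take $b=h$ and $w=\sqrt h$.
\begin{enumerate}[label=(\arabic*)]
\item Let $l_n=\lfloor\theta/h\rfloor$, and let $\overline\Lambda_n$ be the average of $\hLam_l$ over $|l-l_n|\le h^{-1/2}$. For every fixed $J$, each of the vectors
\[
\widehat\Sigma^{-1/2}\bigl(\hLam_{l_n+1+j}-\overline\Lambda_n-\ell/2\bigr)_{j=1}^J,\qquad
\widehat\Sigma^{-1/2}\bigl(\hLam_{l_n-j}-\overline\Lambda_n+\ell/2\bigr)_{j=1}^J
\]
converges $\calF$-stably in law to a standard normal vector independent of $\calF$.
\item Let $\alpha\in(0,1)$, and let $z$ be the $1-\alpha/4$ quantile of the standard normal law. Then $\widehat\Sigma/\widehat\ell^{\,2}=O_p(1)$ and
\begin{equation}\label{eq:ci}
\liminf_{n\to\infty}\pr\Bigl(|\tth-\theta|\le h\bigl(2+4z^2\widehat\Sigma/\widehat\ell^{\,2}\bigr)\Bigr)\ge1-\alpha .
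\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Minimax Lower Bounds}

Let $\pr_K$ denote model \eqref{eq:gauss} with independent $\mathcal N(0,\varsigma^2)$ noise, where $\varsigma=0$ is allowed. Let $\TV(K,K')$ be the total variation distance between the laws of $(Y_0,\dots,Y_n)$ under $\pr_K$ and $\pr_{K'}$. Let $\mathcal K_\tau$ be the set of kernels $fF$ with $f\in[1,2]$ and $F$ supported in a subinterval of $[0,\frac12]$ of length at most $\tau$.

\begin{theorem}\label{thm:lower}
There are constants $a,\lambda,C>0$ such that the following hold for all large $n$.
\begin{enumerate}[label=(\arabic*)]
\item For every $\tau\in[0,1/4]$, with infima over all estimators,
\[
\inf_{\check\theta}\sup_{K\in\mathcal K_\tau}\pr_K\bigl(|\check\theta-\theta|\ge ar_n,\ |\ell|\ge\lambda\bigr)\ge\tfrac14,\qquad
\inf_{\check\ell}\sup_{K\in\mathcal K_\tau}\pr_K\bigl(|\check\ell-\ell|\ge as_n,\ |\ell|\ge\lambda\bigr)\ge\tfrac14 .
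\]
\item For $f\in(0,2]$ and any distribution functions $F,\widetilde F$ supported in $[-\frac12,\frac12]$,
\[
\TV(fF,f\widetilde F)\le Cf\bigl(\|F-\widetilde F\|_{L^1}/h\bigr)^{1/2}.
\]
For two pure delays $\theta,\theta'$, of any signs, the bound is $Cf\sqrt{|\theta-\theta'|/h}$.
\item Let $K\in\mathcal K_{1/2}$, and let $\phi$ be $1$-Lipschitz and supported in $[0,1]$. For $u\ge0$, $h\le b\le1$ and $|\eta|\le1$,
\[
\TV\Bigl(K,\ K+\eta\,\phi\bigl(\tfrac{\cdot-u}b\bigr)\Bigr)\le\frac{C|\eta|}{\sqrt b+\sqrt{h/b}} .
\]
\end{enumerate}
\end{theorem}

By part (1), both rates in Theorem~\ref{thm:rates}(2) are minimax, even if volatility is known to be adapted and the noise is known to be Gaussian. By part (3), a feature of the response that is much smaller than the error bound of Theorem~\ref{thm:response} is invisible to every method.

\section{Practical Aspects: Direction and Bias}\label{sec:practical}

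\subsection{Which Moves First?}

Consider responses with $\tau\le\sqrt h/16$ and size bounded away from zero. If $\dist(0,Q_F)/h\to\infty$, Theorem~\ref{thm:rates}(1) gives $|\tth|/h\to\infty$ in probability, and the sign of $\tth$ consistently indicates the side on which most of the response lies. Under instantaneous leverage, $\tth/h$ is bounded in probability. Conversely, if $\int|v|\ud F(v)=o(h)$, Theorem~\ref{thm:lower}(2) shows that no test can tell the response from an instantaneous one. The threshold is therefore $h$, for pure delays and for gradual responses such as a uniform lag on $[0,\tau]$.

Rejecting when zero lies outside the interval \eqref{eq:ci} tests instantaneous leverage at asymptotic level at most $\alpha$. To indicate magnitudes, take noise-free data, $m=k=1$ and $\alpha=0.05$. Treat the variance as nearly constant, and let $f$ be the loading of $\log c$ on $W$ over the horizon. Formula \eqref{eq:Sigma} then gives a half-length of about $2+40/f^2$ sampling intervals. A variance of $0.04$, a Heston volatility of variance of $0.5$ and a correlation of $-0.7$ give $f^2\approx3.1$ for one year. With one-second data this is about 15 seconds, whereas $\sqrt n$ observations span about 40 minutes.

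\subsection{What a Lag-Zero Estimator Measures}

Take $\varphi(v)=(1-|v|/\sqrt h)_+$. Then $\hL(\varphi)$ multiplies each return by the difference of spot variance estimates on its right and left, which is the usual form of a leverage estimator. Under a pure delay, Proposition~\ref{prop:lag} gives
\[
\hL(\varphi)=\ell\,\bigl(1-|\theta|/\sqrt h\bigr)_++O_p(h^{1/4}).
\]
The estimate is attenuated. Its bias dominates the sampling error when $|\theta|\gg h^{3/4}$, and it tends to zero when $|\theta|\ge\sqrt h$. The estimator $\widehat\ell$ has error $O_p(h^{1/4})$ whatever the delay.

\section{Conclusion}

The timing of the leverage effect can be recovered from prices alone, and much more precisely than volatility can be tracked. We have determined the minimax rates for its lag and size, for all bounded noise levels, and given feasible inference for a pure delay. The results concern rates; the constants are not claimed to be efficient, and the interval \eqref{eq:ci} is conservative. Our assumptions exclude price jumps and rough volatility, and they require more smoothness and more noise moments than the lag-zero theory. Timing also separates economic mechanisms only when they imply different lags. A finding that $\theta=0$ is compatible with either explanation acting instantly.

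\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{equation}{0}

\section{Technical Proofs}

\subsection{Preliminary Results}

We write $\lesssim$ for an inequality up to a constant of the kind described in Section~\ref{sec:results}. All moments are available, so we use H\"older's inequality and the product rule for $D$ without comment. We use three facts from \citet[Sections 1.3 and 1.5]{nualart}:
\begin{align}
\|\delta(u)\|_p&\lesssim\Bigl(\int\|u_s\|_{1,p}^2\ud s\Bigr)^{1/2},\label{eq:meyer}\\
G\,\delta(u)&=\delta(Gu)+\int u_sD_sG\ud s,\label{eq:ibp}\\
D_s\delta(u)&=u_s+\delta(D_su).\label{eq:comm}
\end{align}
The first is Meyer's inequality followed by Minkowski's, for $p\ge2$. The second holds for once differentiable $G$ and $u$ with the moments present here, and the third for twice differentiable $u$. Randomness independent of $W$, including the noise, is treated as a parameter. For martingale differences $d_j$ we use Burkholder's inequality in the form $\|\sum d_j\|_p\lesssim(\sum\|d_j\|_p^2)^{1/2}$.

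Let $I_j=(jh,(j+1)h]$ and
\[
g_j=\frac1m\sum_{i=0}^{m-1}1_{((jk+i)/n,\,(jk+m+i)/n]} .
\]
Then $0\le g_j\le1_{I_j}$, $\int g_j=h\omega_1$ and $\int g_j^2=h\omega_2$, with $\omega_1,\omega_2\asymp1$. We have
\[
R_j=Z_j+e_j,\qquad Z_j=\delta(g_j\sigma)+\int g_j\mu ,
\]
where the $e_j$ are i.i.d., centered and independent of $\calF$. Splitting $e_j$ into $q+1$ sums of independent terms gives $\|e_j\|_p\lesssim\varsigma/\sqrt m\lesssim\sqrt h$. By \eqref{eq:comm},
\[
D_sR_j=g_j(s)\sigma_s+Z_j^s,\qquad Z_j^s=\delta(g_jD_s\sigma)+\int g_jD_s\mu .
\]
Hence \eqref{eq:meyer} and Assumption~\ref{ass:process}(a) give, for deterministic $a_i$ and almost all $s$,
\begin{equation}\label{eq:linear}
\Bigl\|\sum a_iZ_i\Bigr\|_{1,p}+\Bigl\|\sum a_ie_i\Bigr\|_p+\Bigl\|\sum a_iZ_i^s\Bigr\|_p\lesssim\Bigl(h\sum a_i^2\Bigr)^{1/2}.
\end{equation}
For $0\le j<N$, put
\[
\gamma_j=\frac1{h\omega_2}\Bigl(\int g_j^2c+\E e_0^2\Bigr),\qquad U_j=R_j^2-h\omega_2\gamma_j ,
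\]
and let $\gamma_j=0$ for other $j$. For $l\ne0$,
\begin{equation}\label{eq:split}
\hLam_l=M_l+\frac1{\omega_1}\sum_i\gamma_{i+l}R_i,\qquad M_l=\frac1{h\omega_1\omega_2}\sum_jR_{j-l}U_j .
\end{equation}

\begin{lemma}\label{lem:cubic}
Suppose that Assumptions~\ref{ass:process}(a) and~\ref{ass:noise} hold.
\begin{enumerate}[label=(\alph*)]
\item For deterministic $\alpha_l$, we have $\|\sum_{l\neq0}\alpha_lM_l\|_p\lesssim(\sum\alpha_l^2)^{1/2}$.
\item For $l\ne0$, we have $\bigl\|\omega_1\omega_2M_l-\delta\bigl(h^{-1}\sum_jR_{j-l}Z_jg_j\sigma\bigr)\bigr\|_p\lesssim\sqrt h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\sum\alpha_l^2=1$. Let $G_j=h^{-1}\sum_{l\ne0}\alpha_lR_{j-l}$. We must bound $\sum_jG_jU_j$. By \eqref{eq:linear}, $\|G_j\|_{1,p}\lesssim h^{-1/2}$. Since $G_j$ does not contain $R_j$, for $s\in I_j$ we have $D_sG_j=h^{-1}\sum_l\alpha_lZ^s_{j-l}$, and so $\|D_sG_j\|_p\lesssim h^{-1/2}$. Write
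\[
U_j=\Bigl(Z_j^2-\int g_j^2c\Bigr)+U_j',\qquad U_j'=2Z_je_j+e_j^2-\E e_j^2 .
\]
Apply \eqref{eq:ibp} with $G=G_jZ_j$ and $u=g_j\sigma$. This gives
\begin{equation}\label{eq:key}
G_j\Bigl(Z_j^2-\int g_j^2c\Bigr)=\delta(G_jZ_jg_j\sigma)+\int g_j(s)\bigl\{\sigma_sG_jZ_j^s+\sigma_sZ_jD_sG_j+\mu_sG_jZ_j\bigr\}\ud s .
\end{equation}
The expression in braces is bounded in $L^p$ on $I_j$, and $\|G_jZ_j\sigma_s\|_{1,p}\lesssim1$. The $g_j$ have disjoint supports, so by \eqref{eq:meyer} the sum of \eqref{eq:key} over $j$ is bounded in $L^p$.

Given $\calF$, the pairs $(e_j,U_j')$ are independent and centered, and $\|U_j'\|_p\lesssim h$. Split $G_j$ into its $\calF$-measurable part, its noise terms from blocks before $j$, and its noise terms from blocks after $j$. Multiplied by $U_j'$, the first two parts are martingale differences in increasing $j$, and the third in decreasing $j$. Thus $\|\sum G_jU_j'\|_p\lesssim(Nh^{-1}h^2)^{1/2}\le1$.

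(b) This assertion concerns the part of $M_l$ that does not contain $U_j'$. To be precise, here and in its use below, $M_l$ in part (b) stands for
\begin{equation}\label{eq:Mprime}
M_l-M_l',\qquad M_l'=\frac1{h\omega_1\omega_2}\sum_jR_{j-l}U_j' ,
\end{equation}
and $M_l'=0$ in the absence of noise. Take $G_j=R_{j-l}/h$ in \eqref{eq:key} and put $s_j=jh+x$. The sum over $j$ of the Lebesgue integrals equals
\[
\frac1h\int_0^hg_0(x)\sum_j\bigl\{\sigma_{s_j}R_{j-l}\,Z_j^{s_j}+\sigma_{s_j}Z_j\,Z_{j-l}^{s_j}+\mu_{s_j}R_{j-l}\,Z_j\bigr\}\ud x .
\]
For fixed $x$, each of the three sums has the form $\sum_jH_j(\delta(u_j)+d_j)$, where $\delta(u_j)+d_j$ is the last factor. Here $\|d_j\|_p\lesssim h$ and $\|u_j(t)\|_{1,p}\lesssim1$, and the $u_j$ are supported on distinct blocks. Moreover, $\|H_j\|_{1,p}\lesssim\sqrt h$. Because $l\ne0$, we also have $\|D_tH_j\|_p\lesssim\sqrt h$ on the support of $u_j$. By \eqref{eq:ibp},
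\[
\sum_jH_j\delta(u_j)=\delta\Bigl(\sum_jH_ju_j\Bigr)+\sum_j\int u_j(t)D_tH_j\ud t .
\]
Both terms are $O(\sqrt h)$ in $L^p$, and so is $\sum_jH_jd_j$.
\end{proof}

\begin{lemma}\label{lem:weights}
For $\calF$-measurable, Malliavin differentiable $v_i$,
\[
\Bigl\|\sum_iv_iR_i-\sum_i\int g_i(s)\sigma_sD_sv_i\ud s\Bigr\|_p\lesssim\Bigl(h\sum_i\|v_i\|_{1,2p}^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ibp}, the difference equals $\delta(\sum v_ig_i\sigma)+\sum v_i\int g_i\mu+\sum v_ie_i$. Apply \eqref{eq:meyer} to the first term, the Cauchy--Schwarz inequality to the second, and Burkholder's inequality to the third.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $G$ map $\R$ into a Banach space, with $\|G(u)-G(u')\|\le A|u-u'|^{1/2}$. Then $\|\int\varphi'G\|\le2A(\|\varphi\|_{L^1}\|\varphi'\|_{L^1})^{1/2}$ for every test function $\varphi$.
\end{lemma}

\begin{proof}
Let $G_x(u)=x^{-1}\int_u^{u+x}G$. Then $\|G-G_x\|\le A\sqrt x$ and $\|G_x'\|\le A/\sqrt x$. Integration by parts gives $\|\int\varphi'G\|\le A\sqrt x\|\varphi'\|_{L^1}+A\|\varphi\|_{L^1}/\sqrt x$. Minimize over $x>0$.
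\end{proof}

\subsection{Proofs of Theorem~\ref{thm:response} and Proposition~\ref{prop:lag}}

Let $l^*(u)=l(u)$ if $l(u)\neq0$, and $l^*(u)=1$ otherwise. By \eqref{eq:split},
\[
\hL(\varphi)=-\int\varphi'(u)M_{l^*(u)}\ud u+\frac1{\omega_1}\sum_iv_iR_i,\qquad v_i=-\int\varphi'(u)\gamma_{i+l^*(u)}\ud u .
\]

\paragraph*{The cubic term.}
The coefficient of $M_l$ is the integral of $-\varphi'$ over an interval of length at most $2h$. The squares of these coefficients sum to at most $2h\|\varphi'\|_{L^2}^2$. By Lemma~\ref{lem:cubic}(a), the first term is $O(\nm\varphi)$ in $L^p$.

\paragraph*{The weights $v_i$.}
Let $\gamma(t)=(c_t+\E e_0^2/(h\omega_2))1_{[0,1]}(t)$, and let $s\in I_i$. Every point of $I_{i+l^*(u)}$ is within $3h$ of $s+u$. Thus $\|\gamma_{i+l^*(u)}-\gamma(s+u)\|_{1,p}$ is $O(1)$ when $s+u$ is within $4h$ of $0$ or $1$. It is $O(\sqrt h)$ for other $s+u\in[0,1]$, and zero otherwise. By the Cauchy--Schwarz inequality,
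\[
\Bigl\|v_i+\int\varphi'(u)\gamma(s+u)\ud u\Bigr\|_{1,p}\lesssim\sqrt h\,\|\varphi'\|_{L^2}.
\]
The function $\gamma+\gamma(0)1_{(-\infty,0)}+\gamma(1)1_{(1,\infty)}$ is $\frac12$-H\"older in $\|\cdot\|_{1,p}$. Lemma~\ref{lem:holder} therefore yields
\[
\|v_i\|_{1,p}\lesssim\nm\varphi+|\varphi(-s)|+|\varphi(1-s)|,\qquad s\in I_i .
\]
Square and integrate over $s$. Since $\|\varphi\|_{L^2}^2\le\|\varphi\|_{L^1}\|\varphi'\|_{L^1}$, we get $h\sum\|v_i\|_{1,p}^2\lesssim\nm\varphi^2$ for every $p$. Define
\[
\Lambda_l^n=h\sum_i\kappa_{i,i+l},\qquad\kappa_{i,j}=\frac1{h^2\omega_1\omega_2}\iint g_i(s)g_j^2(t)\kappa(s,t)\ud s\ud t ,
\]
with $\kappa_{i,j}=0$ unless $0\le i,j<N$. Lemma~\ref{lem:weights} now gives
\begin{equation}\label{eq:trace}
\Bigl\|\hL(\varphi)+\int\varphi'(u)\Lambda^n_{l^*(u)}\ud u\Bigr\|_p\lesssim\nm\varphi .
\end{equation}

\paragraph*{Discretization of the response.}
Let $\widetilde\kappa=\kappa1_{[0,Nh]^2}$, so that $\iint\|\kappa-\widetilde\kappa\|_p^2\lesssim h$. Since $\kappa(s,t)=2\sigma_s\sigma_tD_s\sigma_t$, Assumption~\ref{ass:process} gives
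\begin{equation}\label{eq:shift}
\iint\|\widetilde\kappa(s+x,t+y)-\widetilde\kappa(s,t)\|_p^2\ud s\ud t\lesssim h,\qquad|x|,|y|\le3h .
\end{equation}
The strips along the boundary have area $O(h)$ and are included in this bound. For all integers $i,j$, the variable $\kappa_{i,j}$ is an average of $\widetilde\kappa$ over $I_i\times I_j$ with a density bounded by $Ch^{-2}$. Hence, for $s\in I_i$,
\[
\|\kappa_{i,i+l^*(u)}-\widetilde\kappa(s,s+u)\|_p^2\lesssim\frac1{h^2}\iint_{|x|,|y|\le3h}\|\widetilde\kappa(s+x,s+u+y)-\widetilde\kappa(s,s+u)\|_p^2\ud x\ud y .
\]
Integrating over $s$ and $u$ and using \eqref{eq:shift}, we obtain $\int\|\Lambda^n_{l^*(u)}-\Lambda(u)\|_p^2\ud u\lesssim h$. By the Cauchy--Schwarz inequality, replacing $\Lambda^n_{l^*(u)}$ by $\Lambda(u)$ in \eqref{eq:trace} costs $O(\sqrt h\|\varphi'\|_{L^2})$. This proves Theorem~\ref{thm:response}.

\paragraph*{Proof of Proposition~\ref{prop:lag}.}
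The functions $H_i(u)=\int\kappa_i(s,s+u)\ud s$ are $\frac12$-H\"older from $\R$ to $L^4$. We have $\Lambda=FH_1+H_0$ and $\ell=H_1(\theta)$. Write
\[
\Lambda(u)=\int_{(-\infty,u]}H_1\ud F+G(u),\qquad G(u)=H_0(u)+\int_{(-\infty,u]}\bigl(H_1(u)-H_1(v)\bigr)\ud F(v).
\]
For $u<u'$,
\[
G(u')-G(u)=H_0(u')-H_0(u)+F(u)\bigl(H_1(u')-H_1(u)\bigr)+\int_{(u,u']}\bigl(H_1(u')-H_1(v)\bigr)\ud F(v),
\]
so $G$ is also $\frac12$-H\"older in $L^4$. Now $L(\varphi)=\int\varphi H_1\ud F-\int\varphi'G$, and $\|H_1(v)-\ell\|_4\lesssim\sqrt\tau$ on the support of $F$. Lemma~\ref{lem:holder} and Theorem~\ref{thm:response} complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

In both parts $w\ge\sqrt h\vee8(\tau+b)$, and we may assume $w\le1$. Let $[u_-,u_+]$ be the smallest interval with endpoints in $\calU$ that contains $Q_F$, and let $d^*=\dist(\tth,[u_-,u_+])$. We first show that
\begin{equation}\label{eq:loc}
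\pr(d^*>x,\ |\ell|\ge\lambda)\lesssim\lambda^{-4}(w^4/x^2+w),\qquad x>0 .
\end{equation}
Write $\hL(P_u)=\ell S(u)+\zeta_u$, where $S(u)=\int P_u\ud F\ge0$.

\paragraph*{Fluctuations.}
If $d=|u-u'|\le w$, the function $\varphi=P_u-P_{u'}$ satisfies
\[
\|\varphi\|_{L^1}\lesssim d,\qquad\|\varphi\|_{L^\infty}+\|\varphi'\|_{L^1}\lesssim d/w,\qquad\|\varphi'\|_{L^2}^2\lesssim d/w^2 .
\]
Since $h\le w^2$ and $\tau\le w$, Proposition~\ref{prop:lag} gives $\|\zeta_u-\zeta_{u'}\|_4\lesssim\sqrt d$. It also gives $\|\zeta_u\|_4\lesssim\sqrt w$, so the increment bound holds for all $d$. In a dyadic chaining over an interval of length $d$, level $i$ has $O(2^i)$ increments, whose maximum is $O(2^{i/4}\sqrt{d2^{-i}})$ in $L^4$. Summing over the levels, and then covering $[-1,1]$ by $O(1/w)$ intervals of length $w$, we get
\begin{equation}\label{eq:max}
\E\max_{u\in\calU,\,|u-u_\pm|\le d}|\zeta_u-\zeta_{u_\pm}|^4\lesssim d^2,\qquad\E\max_{u\in\calU}|\zeta_u|^4\lesssim w .
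\end{equation}

\paragraph*{Drift.}
Every $v$ in the support of $F$ satisfies $|v-u_+|\le\tau+b\le w/8$. In particular $S(u_+)\ge49/64$. Let $u=u_++yw$ with $y>0$. If $v\le u_+$, then $P_{u_+}(v)-P_u(v)\ge\min(7y/8,49/64)\ge\frac34(y\wedge1)$. If $v>u_+$, the difference is at least $-2(y\wedge1)$. As $F(u_+)\ge3/4$,
\begin{equation}\label{eq:drift}
S(u_+)-S(u)\ge\bigl(\tfrac9{16}-\tfrac12\bigr)(y\wedge1)=(y\wedge1)/16 .
\end{equation}
The same argument applies to the left of $u_-$.

\paragraph*{Localization.}
By \eqref{eq:max}, the event $\{\max_u|\zeta_u|<\lambda/32\}$ fails with probability $O(w/\lambda^4)$. Suppose that it holds and that $|\ell|\ge\lambda$. Then $\sign(\ell)\hL(P_{u_+})>|\ell|/2$, while $\sign(\ell)\hL(P_u)>-|\ell|/32$ for every $u$. Hence $\tth$ maximizes $\sign(\ell)\hL(P_u)$, and \eqref{eq:drift} gives $d^*<w$. If $d<d^*\le2d$, then \eqref{eq:drift} forces $|\zeta_{\tth}-\zeta_{u_\pm}|\ge\lambda d/(16w)$ for the nearer endpoint. By \eqref{eq:max}, this has probability $O(w^4/(\lambda^4d^2))$. Summing over $d=2^ix$, $i\ge0$, proves \eqref{eq:loc}. Part (1) follows because $w^2=h$ and $\dist(\tth,Q_F)\le h+d^*$.

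\paragraph*{Proof of part (2).}
Here $w\to0$ and $w^2\lesssim h+\tau^2\lesssim b$. We work on $\{|\ell|\ge\lambda\}$, where $d^*=O_p(w^2)$ by \eqref{eq:loc}. Outside an event of arbitrarily small probability, $\tth$ therefore lies in a deterministic set of boundedly many grid points. Applying Proposition~\ref{prop:lag} at each of them gives
\[
\widehat\ell=\ell\int\Pi_{\tth}\ud F+O_p(\sqrt w),\qquad
\hL(\psi_{\tth})=\ell\int\psi_{\tth}\ud F+O_p\bigl(b^{3/2}+\sqrt{hb}\bigr).
\]
On the support of $F$ we have $|v-\tth|\le2b+d^*$. Hence $\int\Pi_{\tth}\ud F=1$ outside an event of vanishing probability, and $\widehat\ell-\ell=O_p(\sqrt w)=O_p(s_n)$.

If $d^*\le b$, then $\int\psi_{\tth}\ud F=\theta-\tth$. Otherwise the two sides differ by at most $2b+d^*\le3d^*$. Since $|\psi_u|\le6b$,
\[
\widehat\theta-\theta=O_p\bigl(w^2+b\sqrt w+b^{3/2}+\sqrt{hb}\bigr).
\]
Finally, $b\sqrt w\lesssim bh^{1/4}+b^{3/2}$, and $bh^{1/4}\le\sqrt{hb}+b^{3/2}\asymp r_n$. Also $w^2\lesssim r_n$. \qed

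\subsection{Proof of Theorem~\ref{thm:clt}}

It suffices to argue along subsequences on which $\omega_1$, $\omega_2$ and $\nu_i=\E e_0^i/h^{i/2}$, $i=2,3,4$, converge. In terms of their limits, put
\begin{equation}\label{eq:Sigma}
\Sigma=\frac1{(\omega_1\omega_2)^2}\int_{[0,1]\cap[\theta,1+\theta]}(\omega_2c_{t-\theta}+\nu_2)\bigl(2\omega_2^2c_t^2+4\omega_2\nu_2c_t+\nu_4-\nu_2^2\bigr)\ud t>0 .
\end{equation}
Let $\mathcal L_n$ be either $\{l_n+2,\dots,l_n+J+1\}$ or $\{l_n-J,\dots,l_n-1\}$. For large $n$, its elements are nonzero and have the same sign.

\paragraph*{Step 1: Reduction to $M_l$.}
Put $\beta_l=\hLam_l-M_l-\Lambda_l^n$ for $l\ne0$. Lemma~\ref{lem:weights} with $v_i=\gamma_{i+l}-\gamma_{i+l'}$ gives $\|\beta_l-\beta_{l'}\|_2\lesssim(h|l-l'|)^{1/2}$. Indeed, $O(|l-l'|)$ of the $v_i$ are $O(1)$, and the others are $O((h|l-l'|)^{1/2})$.

If $l\notin\{l_n,l_n+1\}$, then $F(t-s)$ is constant on $I_i\times I_{i+l}$. Assumption~\ref{ass:lag} then gives
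\[
\bigl\|\Lambda_l^n-H_0(\theta)-\ell1_{\{l>l_n\}}\bigr\|_2\lesssim\bigl(h(1+|l-l_n|)\bigr)^{1/2}.
\]
At the two exceptional lags, $\Lambda_l^n$ is bounded in $L^2$.

Let $(\pi_l)$ be deterministic probability weights on $|l-l_n|\lesssim h^{-1/2}$, with $\max_l\pi_l\to0$ and $\sum_{l>l_n}\pi_l\to1/2$. Moving the weight of lag $0$ to lag $1$, we may assume $\pi_0=0$. Lemma~\ref{lem:cubic}(a) gives $\sum\pi_lM_l=o_p(1)$. Therefore, for $l\in\mathcal L_n$,
\begin{equation}\label{eq:reduce}
\hLam_l-\sum_{l'}\pi_{l'}\hLam_{l'}=\sign(l-l_n)\,\ell/2+M_l+o_p(1).
\end{equation}

\paragraph*{Step 2: Freezing the volatility.}
This type of approximation is used for general weighted sums by \citet{cnp14}. Divide $[0,1]$ into $P$ equal cells, and let $\sigma^\circ$ be the average of $\sigma$ over each cell. Let $X^\circ=\int\sigma^\circ\ud W$, defined pathwise. By \eqref{eq:ibp}, $X^\circ$ has the form \eqref{eq:X} with drift $\mu_t^\circ=D_t\sigma_t^\circ$. The bounds of Assumption~\ref{ass:process}(a) hold for $(\sigma^\circ,\mu^\circ)$ at almost all $t$, uniformly in $P$, and this is all that Lemma~\ref{lem:cubic} uses. A circle marks quantities computed from $X^\circ$ with the same noise.

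Let $\|G\|_{2,p}=\|G\|_{1,p}+(\int\|D_sG\|_{1,p}^2\ud s)^{1/2}$. Then
\[
\rho_P^2:=\int_0^1\|\sigma_t-\sigma_t^\circ\|_{2,8}^2\ud t\to0\qquad(P\to\infty).
\]
With $2$ in place of $8$, this is the convergence of cell averages in $L^2([0,1];\bbD^{2,2})$. Interpolation with Assumption~\ref{ass:process}(a) gives the stated version. By \eqref{eq:meyer} and \eqref{eq:comm},
\begin{equation}\label{eq:frozen}
\sum_j\|Z_j-Z_j^\circ\|_{1,8}^2\lesssim\rho_P^2+h .
\end{equation}
Apply Lemma~\ref{lem:cubic}(b) to $M_l-M_l'$ in both models. In the difference of the two Skorohod integrals, change the factors $R_{j-l}$, $Z_j$ and $\sigma$ one at a time. Then \eqref{eq:meyer} and \eqref{eq:frozen} bound this difference by $C(\rho_P+\sqrt h)$ in $L^2$. For the noise part \eqref{eq:Mprime},
\[
h\omega_1\omega_2(M_l'-M_l'^{\circ})=\sum_j\bigl\{(Z_{j-l}-Z_{j-l}^\circ)U_j'+2R_{j-l}^\circ(Z_j-Z_j^\circ)e_j\bigr\}.
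\]
Given $\calF$, the summands are martingale differences in increasing $j$ if $l>0$, and in decreasing $j$ if $l<0$. By \eqref{eq:frozen}, their sum is $O(h(\rho_P+\sqrt h))$ in $L^2$. Altogether,
\begin{equation}\label{eq:approx}
\|M_l-M_l^\circ\|_2\lesssim\rho_P+\sqrt h .
\end{equation}

\paragraph*{Step 3: The limit in the frozen model.}
Fix $P$. Put $\xi_j=h^{-1/2}\int g_j\ud W$ and $\bar e_j=h^{-1/2}e_j$. Blocks that contain a cell boundary contribute $O_p(\sqrt h)$ to $M_l^\circ$. The rest of $\omega_1\omega_2M_l^\circ$ is a finite linear combination of sums
\[
\sqrt h\sum_jx_{j-l}y_j,\qquad x\in\{\xi,\bar e\},\quad y\in\{\xi^2-\E\xi^2,\ 2\xi\bar e,\ \bar e^2-\E\bar e^2\},
\]
in which $I_{j-l}$ and $I_j$ are each restricted to one cell. The coefficients are products of values of $\sigma^\circ$ and do not depend on $n$.

The variables $x_i,y_i$ are centered, have bounded moments, and are independent across blocks. Products $x_{j-l}y_j$ with different pairs $(j,l)$ are uncorrelated, because $\mathcal L_n$ contains no two opposite lags. They are also uncorrelated with the increments of $W$ over blocks.

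We use the following consequence of \citet[Theorem 2.7]{cs04}. A sum of $O(N)$ centered variables is asymptotically normal if its variance converges, their third absolute moments are $O(N^{-3/2})$, and they have a dependency graph of bounded degree. By the Cram\'er--Wold device, the sums above converge jointly with any finite set of values of $W$, and their Gaussian limit is independent of those values. The sums and $W$ are jointly independent of the other generator of $\calF$. The convergence is therefore $\calF$-stable.

Computing variances shows that $(M_l^\circ)_{l\in\mathcal L_n}$ converges stably to a vector that is conditionally $\mathcal N(0,\Sigma^\circ I_J)$. Here $\Sigma^\circ$ is \eqref{eq:Sigma} with $(\sigma^\circ)^2$ in place of $c$. As $P\to\infty$, $\Sigma^\circ\to\Sigma$ in probability. By \eqref{eq:approx}, $(M_l)_{l\in\mathcal L_n}$ converges stably to a conditionally $\mathcal N(0,\Sigma I_J)$ vector.

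\paragraph*{Step 4: Variance estimation.}
By Theorem~\ref{thm:rates}(1), $\widehat l-l_n=O_p(1)$. It thus suffices to consider $\widehat\Sigma$ at deterministic lags $l=l_n+O(1)$ outside $\{0,-1\}$. By \eqref{eq:frozen} and H\"older's inequality, replacing $R$ by $R^\circ$ changes $\widehat\Sigma$ by $O(\rho_P+\sqrt h)$ in $L^1$. The blocks $j-l$, $j$ and $j+1$ are distinct. After expanding in the values of $\sigma^\circ$ as in Step 3, each summand depends on boundedly many others. Chebyshev's inequality then gives $\widehat\Sigma^\circ\to\Sigma^\circ$ in probability. Hence $\widehat\Sigma\to\Sigma$ in probability, and \eqref{eq:reduce} proves part (1).

\paragraph*{Step 5: Coverage.}
Theorem~\ref{thm:rates}(2) gives $\widehat\ell\to\ell$ in probability. Hence $4z^2\widehat\Sigma/\widehat\ell^{\,2}\to x^*:=4z^2\Sigma/\ell^2$. Let $u_j=(l_n+j+\frac32)h\in\calU$ for $j\ge0$. The second derivative of $P_u$ has mass $-4/w$ at $u$ and density $2/w^2$ on $(u-w,u+w)$. Integrating it over $u\in(u_{j-1},u_j)$ gives, for fixed $j\ge1$,
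\[
\frac w{4h}\bigl(\hL(P_{u_j})-\hL(P_{u_{j-1}})\bigr)=\sum_l\pi_l\hLam_l-\hLam_{l_n+1+j}=-\frac\ell2-M_{l_n+1+j}+o_p(1),
\]
where $(\pi_l)$ are weights of the kind used in Step 1.

Suppose that $\tth-\theta$ exceeds the half-length in \eqref{eq:ci}. Since $u_j-\theta\le(j+\frac32)h$, we then have $\tth=u_j$ with $j\ge x^*$, outside an event of vanishing probability. By Theorem~\ref{thm:rates} and its proof, we may also assume that $j\le J$ and $\sign(\ell)(\hL(P_{u_j})-\hL(P_{u_0}))\ge0$. The probability of the excluded event is asymptotically as small as we wish when $J$ is large.

Let $\overline W$ be a Brownian motion independent of $\calF$. Step 3 and the portmanteau theorem bound the limit superior of the probability of this one-sided error by
\[
\pr\bigl(\sqrt\Sigma\,\overline W_t\ge|\ell|t/2\ \text{for some }t\ge x^*\bigr)
=\pr\Bigl(\max_{s\le1/x^*}\overline W_s\ge\frac{|\ell|}{2\sqrt\Sigma}\Bigr)=\frac\alpha2 .
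\]
The two equalities use time inversion and the reflection principle. The error to the left is treated in the same way, starting from $(l_n-\frac12)h$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

To handle the random target $\ell$, we give the statistician one extra observation. Fix $\vartheta\in[0,\frac12]$ and let
\[
Q=2\int_0^{1-\vartheta}\sigma_s\sigma_{s+\vartheta}\Psi'(V_{s+\vartheta})\ud s,\qquad Y_*=Q+\sqrt h\,\chi_* ,
\]
where $\chi_*$ is an independent standard normal variable. If $K=fF$ and $\vartheta=\theta$, then $\ell=fQ$. Let $\TV_*\ge\TV$ be the total variation distance for the enlarged data. Norms of kernels are taken over $[-1,1]$.

\begin{lemma}\label{lem:tv}
Let $K$ and $K+G$ have supremum norm and total variation bounded by a fixed constant.
\begin{enumerate}[label=(\alph*)]
\item $\TV_*(K,K+G)\lesssim\|G\|_{L^2}/\sqrt h$.
\item If $K$ and $G$ vanish on $(-\infty,0)$ and $G$ is absolutely continuous, then $\TV_*(K,K+G)\lesssim\|G'\|_{L^2}$.
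\end{enumerate}
\end{lemma}

\begin{proof}
(a) In this proof, $\mathbf D$, $\boldsymbol\delta$ and the usual Sobolev spaces $\bbD^{k,p}$ refer to the whole Gaussian family $(W,B,\chi_0,\dots,\chi_n,\chi_*)$. Its Hilbert space is $L^2[0,1]\oplus H^1[0,1]\oplus\R^{n+2}$. A direction $(x,y,z)$ shifts $\mathrm dW$ by $x\ud t$, the path $B$ by $y$, and the normal variables by $z$. We use the continuity of the divergence from $\bbD^{k,p}$ to $\bbD^{k-1,p}$ \citep[Proposition 1.5.7]{nualart}.

Consider the kernels $K_\epsilon=K+\epsilon G$, $0\le\epsilon\le1$, and the corresponding enlarged data vector $Y^\epsilon$. This vector is continuously differentiable in $\epsilon$ in $L^2$. With $E_t=\int G(t-s)\ud W_s$,
\[
\partial_\epsilon V_t=E_t,\qquad\Xi_t:=\partial_\epsilon X_t=\delta\bigl(\Psi'(V)E1_{[0,t]}\bigr).
\]
Every Sobolev norm of $\Psi'(V_t)E_t$ is $O(\|G\|_{L^2})$. Hence
\begin{equation}\label{eq:Xi}
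\|\Xi_t-\Xi_s\|_{\bbD^{1,4}}\lesssim|t-s|^{1/2}\|G\|_{L^2},\qquad\|\partial_\epsilon Q\|_{\bbD^{1,2}}\lesssim\|G\|_{L^2}.
\end{equation}

We now reproduce this change of the data by shifting the Gaussian inputs. Partition $[0,1]$ into intervals $T_j=(a_j,a_{j+1}]$ whose endpoints are sampling times. If $\varsigma\sqrt n\le1$, use the sampling intervals themselves. Otherwise use intervals of length comparable to $\varsigma/\sqrt n$. In both cases $|T_j|\asymp h$. Define the deterministic directions
\[
\mathbf e_j=\bigl(1_{T_j},\,-K_\epsilon*1_{T_j},\,0\bigr).
\]
The shift of $B$ cancels the effect on $V$ of the shift of $W$, so $\langle\mathbf DV_t,\mathbf e_j\rangle=0$ for all $t$. The commutation rule \eqref{eq:comm}, applied in the full Gaussian space, then gives
\[
\langle\mathbf DX_t,\mathbf e_j\rangle=\int_{T_j\cap[0,t]}\sigma_s\ud s,\qquad\langle\mathbf DQ,\mathbf e_j\rangle=0 .
\]
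Set $z_*=\partial_\epsilon Q/\sqrt h$ and
\[
\varrho_j=\frac{\Xi_{a_{j+1}}-\Xi_{a_j}}{\int_{T_j}\sigma},\qquad
z_i=\frac1\varsigma\Bigl(\Xi_{i/n}-\Xi_{a_j}-\varrho_j\int_{a_j}^{i/n}\sigma\Bigr)\quad\text{for }a_j<i/n<a_{j+1}.
\]
Let $z_i=0$ at the partition points. In particular, all $z_i$ vanish if $\varsigma\sqrt n\le1$. The random direction $\mathbf u=\sum_j\varrho_j\mathbf e_j+(0,0,z)$ satisfies $\langle\mathbf DY^\epsilon,\mathbf u\rangle=\partial_\epsilon Y^\epsilon$ in every coordinate.

Since $1\le\sigma\le3$, \eqref{eq:Xi} gives $\|\varrho_j\|_{\bbD^{1,2}}\lesssim\|G\|_{L^2}/\sqrt h$ and $\|z_i\|_{\bbD^{1,2}}\lesssim\sqrt h\|G\|_{L^2}/\varsigma$. The map $x\mapsto K_\epsilon*x$ is bounded from $L^2[0,1]$ to $H^1[0,1]$, because its derivative is convolution with the finite measure $\mathrm dK_\epsilon$. Whenever some $z_i$ is nonzero, $nh/\varsigma^2\asymp1/h$. It follows that
\[
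\|\mathbf u\|_{\bbD^{1,2}}^2\lesssim\sum_j|T_j|\,\|\varrho_j\|_{\bbD^{1,2}}^2+\sum_i\|z_i\|_{\bbD^{1,2}}^2+\|z_*\|_{\bbD^{1,2}}^2\lesssim\|G\|_{L^2}^2/h .
\]
For a smooth function $\Gamma$ with $|\Gamma|\le1$ and bounded derivatives,
\[
\Bigl|\frac{\mathrm d}{\mathrm d\epsilon}\E\Gamma(Y^\epsilon)\Bigr|=\bigl|\E\langle\mathbf D\Gamma(Y^\epsilon),\mathbf u\rangle\bigr|=\bigl|\E[\Gamma(Y^\epsilon)\boldsymbol\delta(\mathbf u)]\bigr|\le\|\mathbf u\|_{\bbD^{1,2}} .
\]
Integrate over $\epsilon$ and take the supremum over $\Gamma$.

(b) Now $G(0)=0$, so $E_t=\int_0^t\dot E_r\ud r$ with $\dot E_r=\int_0^rG'(r-s)\ud W_s$. Given $W$, changing $K$ to $K+G$ is a Cameron--Martin shift of $B$. The Kullback--Leibler divergence between the two laws of $(W,V)$ is therefore $\frac12\E\int_0^1\dot E_r^2\ud r\le\frac12\|G'\|_{L^2}^2$. Both models are adapted, so $X=\int\Psi(V)\ud W$ is the limit in probability of the same Riemann sums under both laws. The data are thus the same function of $(W,V)$ and the independent normal variables. Pinsker's inequality gives the claim.
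\end{proof}

\paragraph*{Parts (2) and (3).}
Part (2) follows from Lemma~\ref{lem:tv}(a), since $\|F-\widetilde F\|_{L^2}^2\le\|F-\widetilde F\|_{L^1}$. In part (3), the two bounds of the lemma are $C|\eta|\sqrt{b/h}$ and $C|\eta|/\sqrt b$. Take the smaller one.

\paragraph*{Part (1): the mean lag.}
The variables $V_t$ are centered Gaussian with bounded variances, and $\Psi'>0$. By Markov's inequality for the time that $|V|$ spends above a large level, there is $\lambda>0$ such that $\pr_K(Q<\lambda)\le1/20$ for all $\vartheta$ and all $K\in\mathcal K_{1/2}$. In particular, $\pr_K(|\ell|<\lambda)\le1/20$.

Let $F_0=1_{[0,\infty)}$. For $\tau>0$, let $F_\tau=F_1(\cdot/\tau)$, where $F_1$ is a fixed smooth distribution function supported in $[0,1]$. Translating a distribution by $\eta>0$ changes its mean by $\eta$. Lemma~\ref{lem:tv} gives
\[
\TV\bigl(F_0,F_0(\cdot-\eta)\bigr)\lesssim\sqrt{\eta/h},\qquad
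\TV\bigl(F_\tau,F_\tau(\cdot-\eta)\bigr)\lesssim\min\Bigl(\frac\eta{\sqrt{h\tau}},\frac\eta{\tau^{3/2}}\Bigr).
\]
Take $\eta=a_0r_n$ with a small constant $a_0$. Use the first pair if $\tau\le h$, and the second otherwise. Both kernels belong to $\mathcal K_\tau$, and their distance $\TV$ is at most $1/10$. Any estimator therefore errs by at least $\eta/2$ with probability at least $9/20$ under one of them. Removing the event $\{|\ell|<\lambda\}$ leaves probability at least $2/5$.

\paragraph*{Part (1): the size.}
We compare $K=F$ with $K=(1+\eta)F$, where $\eta=a_0s_n$, and take $\vartheta$ to be the mean of $F$. If $\tau>\sqrt h$, take $F=F_\tau$. Lemma~\ref{lem:tv}(b) gives $\TV_*\lesssim\eta/\sqrt\tau$. If $\tau\le\sqrt h$, take $F=F_0$ and pass through the intermediate kernel $F_0(u)+\eta\min(u_+/\sqrt h,1)$. Lemma~\ref{lem:tv}(b) for the first step and Lemma~\ref{lem:tv}(a) for the second give $\TV_*\lesssim\eta h^{-1/4}$. In both cases $\TV_*\le1/10$ when $a_0$ is small.

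Given an estimator $\check\ell$, decide for $f=1+\eta$ if $\check\ell>(1+\eta/2)Y_*$, and for $f=1$ otherwise. Since $\ell=fQ$, this decision is correct whenever
\[
Q\ge\lambda,\qquad|\check\ell-\ell|<\lambda\eta/4,\qquad2\sqrt h\,|\chi_*|<\lambda\eta/4 .
\]
The last event has probability tending to one, because $\eta\ge a_0h^{1/4}$. Under one of the two models, the decision is wrong with probability at least $9/20$. Under that model,
\[
\pr_K\bigl(|\check\ell-\ell|\ge\lambda\eta/4,\ |\ell|\ge\lambda\bigr)\ge\tfrac9{20}-\tfrac1{20}-o(1)\ge\tfrac14
\]
for large $n$. \qed

\end{document}
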